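\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,enumitem,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Q}{\mathbb{Q}}

\title{Linking numbers and lifted links in arbitrary branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:M\to S^3$ be a $d$-fold branched cover, and let $\Gamma\subset S^3$ be a link which contains the branching set and has a diagram with $n$ crossings. Cahn and Kjuchukova computed the linking numbers between components of $f^{-1}(\Gamma)$ when $f$ is an irregular dihedral $3$-fold cover of a knot. We give a single formula valid for every degree, every monodromy and every pair of lifts. We then compute the lifted link itself, with no homological hypothesis: we construct a surgery diagram of $(M,f^{-1}(\Gamma))$ with $O(d^2n)$ crossings, and a presentation of the same size as a $3$-fold dihedral cover of a knot. The order $d^2n$ is optimal for both constructions, even if they are only asked to reproduce the linking numbers.
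\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be disjoint oriented links in a closed oriented three-manifold $M$. If both are rationally null-homologous, their linking number $\lk(K,L)\in\Q$ is the intersection number of $L$ with any rational 2-chain bounded by $K$. In $S^3$ it is a signed count of crossings. In other manifolds one first needs a picture, and branched covers supply one: by a theorem of Hilden, Hirsch and Montesinos~\cite{Hil,Hir,Mon74}, every connected $M$ is an irregular dihedral 3-fold cover of $S^3$ branched along a knot $\alpha$.

Cahn and Kjuchukova~\cite[Theorem 2]{CK} gave a formula for linking numbers in such a cover. The curves are lifts of {\it pseudo-branch curves} $\gamma,\delta\subset S^3-\alpha$. The formula is a sum over crossings in a diagram of $\alpha\cup\gamma\cup\delta$, with coefficients found by solving a linear system. We strengthen this result in two ways. Theorem~\ref{formula.thm} removes all restrictions on the cover and on the type of the lifts. Theorem~\ref{main.thm} computes, from the same input, the lifted link itself. Theorem~\ref{lower.thm} shows that the size of the answer in Theorem~\ref{main.thm} is optimal up to a constant factor.

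Linking numbers in branched covers were introduced as knot invariants by Reidemeister~\cite{Rei}, and Perko~\cite{Per} gave an algorithm for the branch curves of 3-fold dihedral covers. Hartley and Murasugi~\cite{HM} treated branch curves in general covers algebraically, through the Reidemeister--Schreier process. Przytycki and Yasuhara~\cite{PY} handled cyclic covers by means of spanning surfaces. The diagrammatic formula of~\cite{CK} has since been extended to two families of covers of knots: the $p$-fold dihedral covers with $p$ odd~\cite{CCCDK}, and the cyclic covers~\cite{CKcyc}.

Surgery descriptions are known for cyclic covers~\cite{AK}, dihedral covers~\cite{KM} and simple covers~\cite{Mon78,BP}. Their complexity is one of the reasons given in~\cite{CKcyc} for working with the branching set instead. For arbitrary three-manifolds, Costantino and Thurston~\cite{CT} obtained descriptions whose complexity is quadratic in the number of tetrahedra. A $d$-fold cover over a diagram with $n$ crossings can be triangulated with $O(dn)$ tetrahedra, so this approach leads to a bound of order $d^2n^2$. We show that the correct order is $d^2n$.

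\subsection{Algorithm overview and the main theorems}
Let $D$ be a connected diagram of an oriented link $\Gamma$, with $n\geq1$ crossings. The crossings cut $D$ into $2n$ {\it edges}. Let $\rho$ be a transitive action of $\pi_1(S^3-\Gamma)$ on the set of {\it sheets} $\{1,\dots,d\}$. Permutations act on the right. We record $\rho$ by labelling each edge $e$ with the image $\sigma_e$ of its Wirtinger meridian, and call the result a {\it labelled diagram of degree $d$}. It determines a branched cover $f:M\to S^3$ and a {\it lifted link} $T=f^{-1}(\Gamma)$, both oriented by $f$. Pseudo-branch curves are the components of $\Gamma$ labelled by the identity.

The lifts of $e$ correspond to the cycles of $\sigma_e$, fixed points included. The length of a cycle is the branching index of the lift. Further notation is collected in Table~\ref{notation.tab}. Above a crossing, the lift $o_s$ is joined to $o'_s$, and $r_s$ is joined to $l_{s\sigma_o}$.

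\begin{table}[htbp]
\begin{tabular}{|l|l|}
\hline
$\epsilon(i)\in\{-1,1\}$ & Sign of crossing $i$\\ \hline
$o(i),\ o'(i)$ & The two edges of the overstrand at crossing $i$\\ \hline
$r(i),\ l(i)$ & Edges of the understrand to the right and left of the overstrand\\ \hline
$e_s$ & Lift of $e$ given by the cycle of $\sigma_e$ containing the sheet $s$\\ \hline
$|e_s|$ & Length of that cycle\\ \hline
\end{tabular}
\vskip .1in
\caption{Notation}\label{notation.tab}
\end{table}

\begin{thm}\label{formula.thm}
Let $K$ and $L$ be disjoint sublinks of $T$. Consider the following equations in unknowns $x_e(s)$, for all crossings $i$, sheets $s$, edges $e$ and cycles $C$ of $\sigma_e$:
\begin{align}
x_{o(i)}(s)&=x_{o'(i)}(s),\label{over.eq}\\
x_{r(i)}(s)+x_{o(i)}(s\sigma_{r(i)})&=x_{o(i)}(s)+x_{l(i)}(s\sigma_{o(i)}),\label{under.eq}\\
\sum_{s\in C}x_e(s)&=\begin{cases}1&\text{if the lift of $e$ given by $C$ lies in $K$,}\\0&\text{otherwise.}\end{cases}\label{meridian.eq}
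\end{align}
They have a rational solution if and only if $K$ is rationally null-homologous. If $L$ is also rationally null-homologous, then for any solution
\begin{equation}\label{lk.eq}
\lk(K,L)=\sum_{i=1}^n\ \sum_{s\,:\ r(i)_s\subset L}\frac{\epsilon(i)\,x_{o(i)}(s)}{|r(i)_s|}.
\end{equation}
\end{thm}

In the setting of~\cite{CK}, Equation~\eqref{meridian.eq} leaves one unknown on each arc of $\alpha$ and prescribes the values on $\gamma$ and $\delta$. The terms of~\eqref{lk.eq} then fall into the three cases of~\cite[Theorem 2]{CK}. The proof of Theorem~\ref{formula.thm} is short and, like~\cite{HM}, rests on lifting a presentation of the link group. Most of our work goes into the next theorem.

A {\it surgery diagram} of $(M,T)$ is a diagram of a link $\Lambda\cup T_0\subset S^3$, with integer coefficients on the components of $\Lambda$, such that surgery on $\Lambda$ turns $(S^3,T_0)$ into the oriented pair $(M,T)$. Its {\it size} is the sum of the number of crossings, the number of components and the absolute values of the coefficients. All implied constants in this paper are universal.

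\begin{thm}\label{main.thm}
There is a polynomial-time algorithm which, given a labelled diagram of degree $d$ with $n$ crossings, produces:
\begin{enumerate}[label=(\alph*)]
\item a surgery diagram of $(M,T)$ of size $O(d^2n)$;
\item a connected diagram with $O(d^2n)$ crossings of a 3-colored knot $\alpha$ and a link $\gamma\subset S^3-\alpha$, such that the irregular dihedral 3-fold cover of $\alpha$ is $M$, each component of $\gamma$ has three closed lifts, and $T$ consists of one lift of each component.
\end{enumerate}
\end{thm}

The construction has four steps.
\begin{enumerate}
\item Perturb $f$ to a simple cover. This replaces each strand of $D$ by $d$ strands.
\item Lift the vertical circles over the projection plane to $M$, and show that the nonsingular lifts come in families parametrized by disks.
\item Cut the rest of $M$ into $O(d^2n)$ blocks, taken from a finite list which does not depend on $d$. Replace each block by a tangle.
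\item Convert the resulting surgery diagram into a 3-colored knot.
\end{enumerate}
The use of fibers of a map to the plane in Steps (2) and (3) comes from Costantino and Thurston~\cite{CT}, who build on Turaev's shadows~\cite{Tur}. The gain here comes from choosing a map adapted to the diagram. Step (4) is a version of the construction of Montesinos~\cite{Mon78} (see also~\cite{BP}), arranged so that the number of crossings grows only linearly.

\begin{thm}\label{lower.thm}
There are constants $c_0>0$ and $n_0$ with the following property. For all $d\geq1$ and $n\geq n_0$, some labelled diagram of degree $d$ with at most $n$ crossings has a sublink $T'\subset T$, with null-homologous components, for which the following holds. Let $T''$ be a link in any closed oriented three-manifold, with rationally null-homologous components and the same pairwise linking numbers as $T'$. Then every surgery diagram of $T''$, and every labelled diagram of degree $3$ whose lifted link contains $T''$, has at least $c_0d^2n$ crossings.
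\end{thm}

The links in Theorem~\ref{lower.thm} have many components, and we claim no lower bound for $M$ alone. We do not estimate the constants in Theorem~\ref{main.thm}, and we prove that the list in Step (3) is finite without tabulating it.

\subsection{Applications to linking forms and dihedral presentations}
Neither~\eqref{lk.eq} nor the formula of~\cite{CK} is visibly symmetric in $K$ and $L$. Theorem~\ref{main.thm}(a) and Lemma~\ref{surgery.lem} below give a symmetric formula. It uses one symmetric integer matrix with $O(d^2n)$ nonzero entries, which also presents $H_1(M;\mathbb Z)$ and its linking form. More generally, any invariant of links in three-manifolds which has a surgery formula can now be evaluated on the lifts, starting from a diagram whose size is linear in $n$.

The formula of~\cite{CK} reaches all three-manifolds through the existence of 3-fold presentations. Theorems~\ref{main.thm}(b) and~\ref{lower.thm} determine the cost of passing to such a presentation from any other cover. Combining Theorem~\ref{main.thm}(a) for $d=3$ with Proposition~\ref{three.prop} below also gives the following.

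\begin{cor}
For a nonempty link $T$ in a closed, connected, oriented three-manifold $M$, the least size of a surgery diagram of $(M,T)$ and the least number of crossings in a presentation of the kind in Theorem~\ref{main.thm}(b) agree up to a universal constant factor.
\end{cor}

\subsection{Overview of the article}
Section~\ref{formula.sec} proves Theorem~\ref{formula.thm}. In Section~\ref{blocks.sec} we decompose the cover into solid tori and blocks. In Section~\ref{diagrams.sec} we assemble the two diagrams of Theorem~\ref{main.thm}. Section~\ref{examples.sec} contains sample computations and the examples which prove Theorem~\ref{lower.thm}.

\section{Computing linking numbers and proof of Theorem~\ref{formula.thm}}\label{formula.sec}

By Lefschetz duality, $H^1(M-T;\Q)\cong H_2(M,T;\Q)$. Thus each class $\phi\in H^1(M-T;\Q)$ is given by intersection with a rational 2-chain whose boundary is $\sum_J\phi(m_J)J$. Here $J$ runs over the components of $T$, and $m_J$ is a positive meridian of $J$. We say that $\phi$ is {\it dual to $K$} if $\phi(m_J)=1$ for $J\subset K$ and $\phi(m_J)=0$ otherwise. Such a class exists exactly when $K$ is rationally null-homologous.

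\begin{proof}[Proof of Theorem~\ref{formula.thm}]
Place the basepoint above the diagram. Let $\mu_e$ be the loop which descends on the right of the edge $e$, passes under it, and returns. These loops generate $\pi_1(S^3-\Gamma)$, with defining relations
$$\mu_{o(i)}=\mu_{o'(i)},\qquad \mu_{r(i)}\mu_{o(i)}=\mu_{o(i)}\mu_{l(i)}$$
at crossings of either sign. The action $\rho$ defines a $d$-fold cover of the presentation complex. This cover has the same fundamental group as $M-T$, and hence the same first cohomology. Regard $x_e(s)$ as the value of a 1-cochain on the lift of $\mu_e$ which starts in sheet $s$. Equations~\eqref{over.eq} and~\eqref{under.eq} say that this cochain vanishes on the boundary of every 2-cell. So their solutions represent all classes $\phi\in H^1(M-T;\Q)$.

The lifts of $\mu_e$ starting at the sheets of a cycle $C$ join to form a positive meridian of the corresponding lift of $e$. Therefore~\eqref{meridian.eq} says that $\phi$ is dual to $K$. This proves the first assertion.

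Let $\Gamma^+$ be the blackboard push-off of $\Gamma$ to its right. Cut it at one point beside each edge, and join these points to the basepoint from above. This writes each component as a product of loops, one for each passage through a crossing. A passage over a crossing gives the trivial loop. A passage under crossing $i$, read from $r(i)$ to $l(i)$, gives $\mu_{o(i)}$. This direction agrees with the orientation of $\Gamma^+$ exactly when $\epsilon(i)=1$.

Let $J$ be a component of $L$ of branching index $k$, and let $J^+$ be the part of $f^{-1}(\Gamma^+)$ in a tubular neighborhood of $J$. The lift of the passage under crossing $i$ which starts in sheet $s$ runs beside $r(i)_s$. Hence
$$\phi(J^+)=\sum_{i=1}^n\ \sum_{s\,:\ r(i)_s\subset J}\epsilon(i)\,x_{o(i)}(s).$$
The cycle $J^+$ meets a meridian disk of $J$ positively in $k$ points, so it is homologous to $kJ$ in the complement of $K$. Thus $\phi(J^+)/k$ is the intersection number of $J$ with the 2-chain representing $\phi$. Summing over the components of $L$ gives~\eqref{lk.eq}.
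\end{proof}

\subsection{A note on linking numbers in surgery diagrams}
We will need the following well-known formula~\cite{Hos,PY}, including the case of a singular matrix.

\begin{lem}\label{surgery.lem}
Let $G$ be the linking matrix of $\Lambda$ in a surgery diagram. Let $K$ and $L$ be rational combinations of disjoint sets of components of $T_0$, and let $u$ and $v$ be their vectors of linking numbers with $\Lambda$ in $S^3$. Then $K$ is rationally null-homologous in $M$ if and only if $Gx=u$ for some rational vector $x$. If $L$ is also rationally null-homologous, then
$$\lk_M(K,L)=\lk_{S^3}(K,L)-v\cdot x.$$
\end{lem}

\begin{proof}
The group $H_1(M;\Q)$ is the cokernel of $G$, and $u$ represents $K$. If $Gx=u$, the class $\lk_{S^3}(K,\cdot)-\sum_jx_j\lk_{S^3}(\Lambda_j,\cdot)$ vanishes on each surgery slope. It therefore extends to a class dual to $K$, which we evaluate on $L$.
\end{proof}

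\section{A decomposition of the cover}\label{blocks.sec}

\subsection{Simple covers with marked points}\label{simple.sec}
Perturbing a branched cover to a simple one is a classical device~\cite{BE}. We need to count crossings and to keep track of $T$.

Place $d$ points in a row in a disk, and join them by straight segments to a basepoint at the top. A {\it decoration} assigns to each point either a transposition or a sheet; in the second case the point is called a {\it mark}. A decoration describes a $d$-fold cover of the disk, with a simple branch point for each transposition and one distinguished point above each mark. A half twist exchanging two adjacent points replaces their labels $(y,z)$ by $(z,y^z)$ or by $(z^y,y)$, according to its sign. Here marks act trivially, while a transposition acts on transpositions by conjugation and on sheets in the usual way.

Suppose $\sigma$ has $k$ cycles. A decoration is {\it adapted} to $\sigma$ if it has $d-k$ transpositions, whose product in order is $\sigma$, and one marked sheet in each cycle of $\sigma$. No shorter product of transpositions equals $\sigma$. The transpositions are the edges of a forest whose trees span the cycles of $\sigma$. So the cover is a union of $k$ disks, each containing exactly one distinguished point.

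\begin{lem}\label{hurwitz.lem}
Any two decorations adapted to $\sigma$ are related by $O(d^2)$ half twists.
\end{lem}

\begin{proof}
We reduce a decoration to a form which depends only on $\sigma$. First move the marks to the right end. Let $a$ be the least sheet moved by $\sigma$. Move the first transposition containing $a$ past all later transpositions, using
$$\big((a\,b),\tau\big)\mapsto\big(\tau,(a\ \,b\tau)\big)\ \text{ if $\tau$ fixes $a$},\qquad
\big((a\,b),(a\,c)\big)\mapsto\big((b\,c),(a\,b)\big).$$
In the second case $b\neq c$, since the product cannot be shortened. After fewer than $d$ half twists, only the last transposition contains $a$, so it equals $(a\ \,a\sigma)$. Repeat with the remaining transpositions. This puts all of them in a normal form in $O(d^2)$ half twists.

Carrying a mark once around all the branch points takes $O(d)$ half twists. It applies $\sigma^{\pm1}$ to the marked sheet and changes nothing else. Fewer than $d$ such turns in total bring every marked sheet to the least element of its cycle. Finally, sort the marks.
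\end{proof}

Let $\nu$ be a tubular neighborhood of $\Gamma$. On one meridian disk of each component of $\nu$, choose a decoration adapted to the monodromy $\sigma$ of its boundary. Carry it around the component using the blackboard framing. It returns with its sheets relabelled by the monodromy of the longitude. This permutation commutes with $\sigma$, so the new decoration is again adapted to $\sigma$. Close up with a braid given by Lemma~\ref{hurwitz.lem}.

We obtain a simple branched cover of $\nu$ which agrees with $f$ over $\partial\nu$. Its total space is a disk bundle over a union of circles, with the same meridians as $f^{-1}(\nu)$. The distinguished points form a section of this bundle, so they trace out its cores. Replacing $f$ by this cover over $\nu$ therefore does not change the pair $(M,T)$.

From now on $f$ denotes the simple cover, and $T$ is the link of distinguished points. The branch points and marks trace out a link $\Gamma'\subset\nu$. Its diagram $D'$ is the $d$-fold parallel of $D$, with one braid inserted for each component of $\Gamma$. There are at most $2n$ components, so $D'$ has $O(d^2n)$ crossings.

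\subsection{The circles in $M$}
Write $S^3=(R\times S^1)\cup(\partial R\times D^2)$, where $R$ is a large disk in the projection plane. We may assume that $\nu\subset R\times(S^1-\{\theta_0\})$ for some $\theta_0$, and that projection to $R$ gives the diagram. The cover is trivial over $\partial R\times S^1$. Cap off $R$ to a sphere, and extend the cover trivially over the cap times $S^1$. This gives a branched cover $M^+\to S^2\times S^1$. We recover $M$ from $M^+$ by regluing the $d$ solid tori over the cap so that the lifts of $\{\mathrm{pt}\}\times S^1$ bound disks.

Let $p:M^+\to S^2$ be the composition with the projection. Call a point of $M^+$ {\it special} if it has branching index $2$ or lies on $T$. A fiber of $p$ has two special points over a crossing of $D'$, one over any other point of $D'$, and none elsewhere. Near a point of index $2$, the map $p$ has the form $(z,t)\mapsto(\operatorname{Re}z^2,t)$. Everywhere else it is a submersion.

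Let $P$ be the space of connected components of fibers of $p$. Let $\Sigma\subset P$ consist of the components which contain a special point. Then $\Sigma$ is a graph, whose 4-valent {\it vertices} are the components with two special points. It maps onto $D'$, and each crossing of $D'$ is either the image of a vertex or a double point of this map. The points of $P-\Sigma$ are circles in $M^+$. We call the components of $P-\Sigma$ {\it regions}. Each region is a surface immersed in $S^2$.

\begin{lem}\label{disks.lem}
Every region is an open disk, and $\Sigma$ has at least one vertex.
\end{lem}

\begin{proof}
We begin with two observations.

(i) {\it Over a small disk around a crossing of $D'$, each component of $P-\Sigma$ maps homeomorphically onto the whole disk, onto one side of one strand, or onto one quadrant.} Indeed, over this disk $p$ is a trivial bundle outside small neighborhoods of the two special points. A circle continues across a strand, within its region, exactly when it avoids the neighborhood of the special point of that strand.

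(ii) {\it Let $I\subset S^2$ be a segment such that $I\times S^1$ contains a meridian disk of $\nu$. Then no region contains a lift of all of $I$.} Otherwise the circles along the lift would form a component of $p^{-1}(I)$ with no special point. This component covers $I\times S^1$, so it contains a component of the preimage of the meridian disk. But each of those contains a point of $T$.

Divide $S^2$ into three kinds of pieces. At each crossing of $D$ there is a square {\it grid}, in which $d$ horizontal strands cross $d$ vertical ones. Along each edge of $D$ there is a rectangular {\it box}, containing a possibly trivial braid which runs between its two ends. The remaining pieces are {\it faces}. They are disks because $D$ is connected. A face meets boxes along their sides and grids at their corners. We describe the components of $P-\Sigma$ over each piece.

Over a face, they are copies of the face.

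Over a grid, they are rectangles. To see this, take a maximal row of lifted cells in a component. By (i), the row continues across its upper side either entirely or not at all, and the continuation is again a maximal row. The same holds for the lower side. By (ii), no rectangle meets two opposite sides of the grid. So a rectangle either contains exactly one corner of the grid, or meets at most one side. In the first case the opposite corner of the rectangle is a vertex of $\Sigma$, which proves the second assertion.

Over a cross-section of a box, $P-\Sigma$ is a disjoint union of intervals. Move the cross-section along the box. By (i), an interval may appear or disappear at a crossing, but intervals never merge or split. So each component over the box is a strip swept out by one interval. A strip which meets a side of the box contains a lift of that entire side. By (ii), it then misses the other side.

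These pieces are glued along the intervals over the ends of the boxes, and along the lifts of their sides. A region which contains a copy of a face consists of that copy, one strip along each of its sides, and one rectangle at each of its corners. Any other region is a single rectangle, or a strip with at most one rectangle attached at each end. In every case it is a disk.
\end{proof}

The preimage of $S^2\times\{\theta_0\}$ consists of $d$ spheres, each a section of $p$ containing no special point. If one of them meets a circle of a region, it meets every circle of that region exactly once. Choose such a sphere for each region, and call it the {\it section} of the region.

Remove from $M^+$ a thin open tubular neighborhood of $T$. For each region, remove also the open solid torus over a slightly smaller disk. Call what remains $X$. On the boundary torus belonging to a region, the section cuts out a curve which meets each fiber once. This {\it section curve} bounds a disk in the removed solid torus. Since $X$ is a link exterior in $M$, it is connected. It lies over a regular neighborhood of $\Sigma$, so $\Sigma$ is connected too.

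\subsection{The blocks}
Cut $X$ transversely over the midpoint of every edge of $\Sigma$. Each cutting surface is a pair of pants: it is either a neighborhood of a level curve with one saddle in an oriented surface, or an annulus with a hole around a point of $T$. We obtain one {\it block} for each vertex of $\Sigma$.

Let $\widehat X$ be the Dehn filling of $X$ in which the fibers on the tori of the regions, and the meridians of $T$, bound disks. The filling caps off each cutting surface to a sphere.

\begin{lem}\label{block.lem}
These spheres divide $\widehat X$ into copies of $S^3$ with four open balls removed. The cores of the filling solid tori meet each copy in six arcs and each sphere in three points.
\end{lem}

\begin{proof}
Take a small square around the image of a vertex, with the two strands of $D'$ as diagonals. Up to collars, the block is a component of the preimage of the square, with a neighborhood of $T$ removed. The height function of the square has no critical points on this component or on its lateral boundary. So the block is $Q\times[-1,1]$, where $Q$ is the surface over a horizontal segment.

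The surface $Q$ is connected and orientable. Each of the two special points contributes $-1$ to its Euler characteristic. Hence $Q$ is a sphere with four holes or a torus with two holes. In the second case both special points are saddles, and the block has just one circle over each of the left and right quadrants. An oriented saddle changes the number of circles by one, so there are two circles over each of the other quadrants. After turning the square by a right angle, we may therefore assume that $Q$ is a sphere with four holes.

Each end $Q\times\{\pm1\}$ consists of two of the cutting surfaces, joined by annuli. Since $Q$ is planar, there is exactly one such annulus at each end. The filling attaches 2-handles along these two annuli and along the four annuli $\partial Q\times[-1,1]$. The latter four give $S^2\times[-1,1]$. Each of the former splits a boundary sphere in two. The six arcs are the cocores of the 2-handles.
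\end{proof}

\begin{lem}\label{finite.lem}
One can construct in polynomial time a triangulation of $X$ in which the blocks, the cutting surfaces and the section curves are subcomplexes, and each block has $O(1)$ simplices.
\end{lem}

\begin{proof}
The fiber component at a vertex is a graph made of two special points and at most four arcs. At most six regions are adjacent to the vertex. Their sections meet this graph in at most six points, none of them special. Near a special point, $p$ and $T$ have a standard form. Along each arc, $p$ is the projection of a product of a square and an interval, in which each section is a slice. Thus the block, with its arcs of section curves, is assembled from a bounded number of standard pieces. The number of times the arcs wind around $S^1$ plays no role.

Along an edge of $\Sigma$, the special point never crosses a section, so the corresponding picture is a product. We subdivide each cutting surface using the sections from both of its adjacent blocks, and extend this subdivision over the blocks. This takes boundedly many simplices per block.

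The only data needed are the orders in which the sections and special points occur along the fibers. Over a point outside $D'$, the order of the sections is given by the cycles of the monodromy around $S^1$. All of this is read from the labels of $D'$ by multiplying permutations.
\end{proof}

\section{Constructing the diagrams and proof of Theorem~\ref{main.thm}}\label{diagrams.sec}

\subsection{The surgery diagram}

\begin{proof}[Proof of Theorem~\ref{main.thm}(a)]
The cores of the filling solid tori form a link in $\widehat X$. It has one component for each component of $T$ and one for each region. The section curves frame the components of the second kind. Erase the components belonging to the regions over the cap, since the filling of these tori in $\widehat X$ is already the one in $M$. Surgery on the remaining framed components gives $(M,T)$. It remains to draw this link.

Write the standard $S^3$ with four holes as the union of a front ball and a back ball, each meeting every boundary sphere in a hemisphere. Order the vertices of the triangulation in Lemma~\ref{finite.lem}, and orient the edges of $\Sigma$ by $\Gamma'$. With this extra structure, there are finitely many types of cutting surfaces and of blocks, independently of $d$ and $n$.

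For each type of cutting surface, fix an identification of the capped-off surface with a standard sphere having three framed points in a row in its front hemisphere. For each type of block, use Lemma~\ref{block.lem} to fix an orientation-preserving identification of the filled block with the standard $S^3$ with four holes, extending the identifications on the boundary. The back ball is a neighborhood of a tree. By general position we may therefore take the six arcs, with their framings, to lie in the front ball. Fix a diagram of the resulting tangle, with its four triples of endpoints in the cyclic order given by $D'$. This is the finite list used by the algorithm.

The front balls form a handlebody $V$ with spine $\Sigma$, and $\widehat X$ is the double of $V$. Embed $V$ in $S^3$ along $D'$ as follows. Put the tangle from the list at each vertex, and run three parallel strands along each edge. At a double point, let either triple pass over the other. Choose a spanning tree of $\Sigma$, and encircle each edge outside the tree by a small $0$-framed unknot.

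Surgery on these unknots gives the double of $V$, as in the usual notation for 1-handles. Indeed, after surgery the disk spanning each unknot extends to a sphere meeting $V$ in a disk. Cutting along these spheres leaves $S^3$ with holes. What remains of $V$ is a ball meeting each boundary sphere in a disk, and its complement is another such ball.

We now have a surgery diagram of $(M,T)$. Draw the framings as parallel curves. Even with these curves included, there are $O(1)$ crossings for each vertex, edge and double point of $\Sigma$, and so $O(d^2n)$ in total. A surgery coefficient is the linking number of a component with its parallel. Hence the absolute values of the coefficients sum to $O(d^2n)$. The number of components satisfies the same bound, and every step takes polynomial time.
\end{proof}

\subsection{Passing to three sheets}
Theorem~\ref{main.thm}(b) follows from part (a) and the next proposition.

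\begin{prop}\label{three.prop}
From a surgery diagram $\Lambda\cup T_0$ of $(M,T)$ of size $c\geq1$, one can construct in polynomial time a presentation of $(M,T)$ of the kind in Theorem~\ref{main.thm}(b) with $O(c)$ crossings.
\end{prop}

\begin{proof}
{\bf Step 1: Preparing the diagram.} Make the diagram connected, with at least one crossing, by $O(c)$ Reidemeister moves. On top of it, add a $1$-framed unknot $\Lambda_0$ which bounds a thin neighborhood of a spanning tree of the diagram. This does not change $(M,T)$, and $\Lambda_0$ crosses every other component. Call the surgery components $\Lambda_0,\dots,\Lambda_k$.

Change crossings of $\Lambda$ to get a link $\Lambda'$ in which each component has a descending diagram and $\Lambda'_i$ lies over $\Lambda'_j$ for $i<j$. Then $\Lambda'$ is an unlink. There are disjoint spheres $S_1,\dots,S_k$ such that $S_j$ separates $\Lambda'_0,\dots,\Lambda'_{j-1}$ from $\Lambda'_j,\dots,\Lambda'_k$. For $j\geq1$, let $a_j$ be the vertical segment at a crossing of $\Lambda'_0$ over $\Lambda'_j$. Stacking the components at different heights, we can choose the spheres so that $a_j$ meets each of $S_1,\dots,S_j$ once and misses the others.

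We recover $\Lambda$ from $\Lambda'$ by adding, near each changed crossing, a short finger on one strand which clasps the other. From now on we use this picture of $\Lambda$. Cut across each finger, between its base and its clasp, by a small disk. The part of the finger beyond this disk is its {\it tip}. Join the small disks by thin bands, following a tree above the diagram, to form one disk $\Delta$. We let this tree pass near every crossing. The disk $\Delta$ misses $T_0$ and the arcs $a_j$, and $\partial\Delta$ adds $O(c)$ crossings.

{\bf Step 2: A 3-fold cover.} Let $F_j$ be a narrow closed band along $\Lambda_j$ with $h_j$ half twists relative to the blackboard framing. Put $F=\bigcup F_j$. Define a cover branched along $\partial F\cup\partial\Delta$ by cutting three copies of $S^3$ along $F\cup\Delta$ and regluing. We use $(2\,3)$ across $\Delta$, $(1\,3)$ across $F$ along the tips, and $(1\,2)$ across the rest of $F$. This is consistent where $F$ passes through $\Delta$, because $(2\,3)$ conjugates $(1\,2)$ to $(1\,3)$.

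Let $Y$ be the double cover of $S^3$ branched along $\partial\Delta$, with sheets named $2$ and $3$. Let $\Lambda^\sharp\subset Y$ be the lift of $\Lambda$ whose tips lie in sheet $3$ and whose remainder lies in sheet $2$. Sheet $3$ is a ball. The tips are boundary-parallel in it, since the strands of $\Lambda^\sharp$ which they appear to clasp lie in sheet $2$. Retracting the fingers and shrinking this ball identifies $(Y,\Lambda^\sharp)$ with $(S^3,\Lambda')$. The identification preserves blackboard framings and the arcs $a_j$ in sheet $2$.

Over a tubular neighborhood of $\Lambda_j$ containing $F_j$, our cover has two components. One is unbranched. The other is an annulus bundle over the circle with two boundary tori, and so is a torus times an interval. Consequently the cover consists of the exterior of $\Lambda$ in sheet $1$ and the exterior of $\Lambda^\sharp$ in $Y$, joined by these products.

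Let $m,\ell$ be the meridian and blackboard longitude of $\Lambda_j$ in sheet $1$, and let $m',\ell'$ be those of $\Lambda_j^\sharp$. A meridian disk lifts to an annulus, so $m'=-m$ in the homology of the product. The branch curves over $\partial F_j$ can be pushed to either boundary torus, so $2\ell+h_jm=2\ell'+h_jm'$. Hence $\ell'=\ell+h_jm$. If $w_j$ and $w'_j$ are the writhes of $\Lambda_j$ and $\Lambda'_j$, the longitude of $\Lambda_j^\sharp$ which bounds a disk is
$$\ell'-w'_jm'=\ell+(h_j+w'_j)m.$$
On $\Lambda_j$ this is the slope $w_j+w'_j+h_j$. Choose $h_j$ so that this slope is the given surgery coefficient. Then $\sum|h_j|=O(c)$.

The exterior of $\Lambda'$ is a connected sum of solid tori along the spheres $S_j$. So cutting our cover along these spheres and capping off with balls gives $M$. Under this identification, $T$ is the lift of $T_0$ to sheet $1$.

{\bf Step 3: Removing the spheres.} Attach a narrow band to $F$ along each $a_j$, with gluing $(1\,2)$. By the Montesinos trick~\cite{Mon75}, this changes the cover by an integral surgery on the closed curve $\widetilde a_j$ formed by the lifts of $a_j$ to sheets $1$ and $2$.

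The sphere $S_k$ meets $\widetilde a_k$ once, and misses $T$ and the other curves $\widetilde a_j$. A neighborhood of $S_k\cup\widetilde a_k$ is a punctured $S^1\times S^2$, which the surgery turns into a ball. So this surgery has the same effect as cutting along $S_k$ and capping off. Repeat with $S_{k-1},\dots,S_1$. The new cover is therefore $(M,T)$.

{\bf Step 4: Making the branching set connected.} Extend $\Delta$ by a short tongue to a point beside each boundary component of the banded surface $F$, away from the tips. There we have two parallel strands labelled $(2\,3)$ and $(1\,2)$. Insert three half twists between them; this is the Montesinos move. The labels at the ends are unchanged. The connected 3-fold cover of a disk with two simple branch points is a disk, so the ball containing the move lifts to a ball both before and after it. Thus $(M,T)$ is unchanged. Each move joins two components, and we end with a 3-colored knot $\alpha$.

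Put $\gamma=T_0$. It misses all the cuts and moves, so each of its components has three closed lifts. Each of the four steps adds $O(c)$ crossings.
\end{proof}

\section{Examples}\label{examples.sec}

\subsection{Two covers of the trefoil}
Index the arcs and crossings of the right-handed trefoil by $i\in\mathbb Z/3$, so that $r(i)=i$, $l(i)=i+1$, $o(i)=i+2$ and $\epsilon(i)=1$. By~\eqref{over.eq}, the unknowns are constant along arcs.

For the dihedral cover, take the sheets to be $\mathbb Z/3$ and $s\sigma_i=2i-s$. Setting $x_i(s)=g(s-i)$ reduces~\eqref{under.eq} to $g(0)+g(1)=2g(2)$. Let $K$ and $L$ be the branch curves of index $1$ and $2$. Then $(g(0),g(1),g(2))=(1,-\frac13,\frac13)$ is a solution, and~\eqref{lk.eq} gives the classical value $\frac32(g(0)+g(2))=2$.

For a cover which is neither dihedral nor cyclic, take the sheets to be the field $\{0,1,\omega,\omega^2\}$ with four elements. Put $s\sigma_i=\omega s+\omega^{2i+2}$. The monodromy group is $A_4$, and the branch curves $K$ and $L$ have index $1$ and $3$. Setting $x_i(s)=g(\omega^is)$ reduces~\eqref{under.eq} to
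$$g(0)+g(\omega)=g(1)+g(\omega^2).$$
Equation~\eqref{meridian.eq} reads $g(1)=1$ and $g(0)+g(\omega)+g(\omega^2)=0$. Hence $g(\omega^2)=-\frac12$, and
$$\lk(K,L)=g(0)+g(1)+g(\omega)=\tfrac32.$$
Exchanging $K$ and $L$ gives $g(\omega^2)=\frac12$ and $\lk(L,K)=3g(\omega^2)=\frac32$, in agreement.

\subsection{Extremal covers and proof of Theorem~\ref{lower.thm}}
We play expansion against planar separators, as in Leighton's lower bounds for crossing numbers of graphs~\cite{Lei}. We use two known facts.

First, there is $h>0$ such that for every $d$ there are permutations $\pi_1,\pi_2,\pi_3$ of $\{1,\dots,d\}$ with the following property. Let $H_d$ be the simple bipartite graph with $d$ vertices on each side, in which $j$ on one side is joined to $j\pi_1,j\pi_2,j\pi_3$ on the other. Then every set $A$ of at most $d$ vertices has at least $h|A|$ edges leaving it. This follows from the existence of cubic bipartite Ramanujan multigraphs of all sizes~\cite{MSS}.

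Second, suppose a planar graph with $c$ vertices has nonnegative vertex weights with sum $1$, and let $0<\eta\leq1$. Then one can delete $O(\sqrt{c/\eta})$ vertices so that every remaining component has weight at most $\eta$~\cite{LT}.

\begin{proof}[Proof of Theorem~\ref{lower.thm}]
Let $\alpha$ be a three-component unlink, and send its meridians $g_1,g_2,g_3$ to $\pi_1,\pi_2,\pi_3$. This action is transitive because $H_d$ is connected. Let $\gamma$ bound a small disk near the basepoint. Let $\delta$ be a knot which pierces this disk exactly three times, all positively, and whose arcs between the piercings represent $g_1^{-1}g_2$, $g_2^{-1}g_3$ and $g_3^{-1}g_1$. Both curves are null-homotopic in $S^3-\alpha$, so each has $d$ null-homotopic lifts. Number them so that $\delta_j$ pierces the lifted disks bounded by $\gamma_{j\pi_1},\gamma_{j\pi_2},\gamma_{j\pi_3}$. Then $\lk(\gamma_i,\delta_j)\neq0$ exactly when the corresponding vertices of $H_d$ are adjacent.

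Take the split union of $k$ copies of this labelled link, and make its diagram connected by Reidemeister moves. It has at most $n_0k$ crossings, for a constant $n_0$. Choose $k=\lfloor n/n_0\rfloor$, and let $T'$ consist of the lifts of all copies of $\gamma$ and $\delta$. Its $2dk$ components are the vertices of a graph $H$, the disjoint union of $k$ copies of $H_d$. A $\gamma$-curve and a $\delta$-curve have nonzero linking number exactly when they are adjacent in $H$.

Now consider a surgery diagram $\Lambda\cup T_0$ of $T''$ with $c$ crossings. Identify the components of $T_0$ with the vertices of $H$. Each of them has a nonzero linking number, so it takes part in some crossing. For each, place weight $1/(2dk)$ at one such crossing. The separator theorem with $\eta=1/(2k)$ gives a set of
\begin{equation}\label{separator.eq}
b=O(\sqrt{ck})
\end{equation}
crossings. Call a component of $\Lambda\cup T_0$ {\it cut} if it passes through one of them. At most $2b$ components are cut. The others fall into groups, with no crossings between different groups and at most $d$ components of $T_0$ in each group.

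Count each cut component of $T_0$ as a group of its own. By expansion, at least $hdk$ edges of $H$ join different groups. At most $6b$ of these have a cut endpoint. Color each of the uncut groups red or blue at random. For some coloring, at least $(hdk-6b)/4$ edges join a red $\gamma$-curve to a blue $\delta$-curve.

Let $B$ be the matrix of linking numbers, after surgery, between the red $\gamma$-curves and the blue $\delta$-curves. It has at most three nonzero entries in each row and column. Pick a nonzero entry, and delete all rows which are nonzero in its column and all columns which are nonzero in its row. This removes at most $18$ nonzero entries. Repeating, we find a nonsingular diagonal submatrix, so
\begin{equation}\label{rank.eq}
\operatorname{rank}B\geq(hdk-6b)/72.
\end{equation}

We claim that $\operatorname{rank}B\leq4b$. In the notation of Lemma~\ref{surgery.lem}, choose a solution of $Gx=u$ depending linearly on a combination $K$ of red $\gamma$-curves. Likewise choose a solution of $Gy=v$ depending linearly on a combination $L$ of blue $\delta$-curves. Restrict to those $K$ and $L$ for which $x$ and $y$ vanish on the cut components of $\Lambda$. These form two subspaces, each of codimension at most $2b$.

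Let the subscript $*$ denote restriction to the blue components of $\Lambda$. Red and blue curves do not cross. Hence $\lk_{S^3}(K,L)=0$, $u_*=0$, the red part of $v$ vanishes, and $G$ has no nonzero entries between red and blue components. It follows that $G_{**}x_*=0$ and $G_{**}y_*=v_*$. Since $G$ is symmetric,
$$\lk(K,L)=-v\cdot x=-v_*\cdot x_*=-y_*\cdot G_{**}x_*=0.$$
So $B$ vanishes on the product of the two subspaces, which proves the claim.

With~\eqref{rank.eq}, this gives $b\geq hdk/294$. By~\eqref{separator.eq}, $c$ is then at least a positive constant times $d^2k$. Since $k\geq n/(2n_0)$, this proves the bound for surgery diagrams.

Finally, suppose $T''$ lies in the lifted link of a labelled diagram of degree $3$ with $N$ crossings. By Theorem~\ref{main.thm}(a), it has a surgery diagram with $O(N)$ crossings. So $N$ satisfies the same bound, after decreasing $c_0$.
\end{proof}

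\begin{thebibliography}{99}

\bibitem{AK} S. Akbulut and R. Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. \textbf{252} (1980), 111--131.

\bibitem{BE} I. Berstein and A. L. Edmonds, \emph{On the construction of branched coverings of low-dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{247} (1979), 87--124.

\bibitem{BP} I. Bobtcheva and R. Piergallini, \emph{Covering moves and Kirby calculus}, arXiv:math/0407032.

\bibitem{CCCDK} P. Cahn, E. Catania, S. Chimgee, O. Del Guercio and J. Kendrick, \emph{Dihedral linking invariants}, arXiv:2112.14790.

\bibitem{CK} P. Cahn and A. Kjuchukova, \emph{Linking numbers in three-manifolds}, arXiv:1611.10330.

\bibitem{CKcyc} P. Cahn and A. Kjuchukova, \emph{Linking in cyclic branched covers and satellite (non)-homomorphisms}, arXiv:2308.05856.

\bibitem{CT} F. Costantino and D. Thurston, \emph{3-manifolds efficiently bound 4-manifolds}, J. Topol. \textbf{1} (2008), 703--745.

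\bibitem{HM} R. Hartley and K. Murasugi, \emph{Covering linkage invariants}, Canad. J. Math. \textbf{29} (1977), 1312--1339.

\bibitem{Hil} H. M. Hilden, \emph{Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1243--1244.

\bibitem{Hir} U. Hirsch, \emph{\"Uber offene Abbildungen auf die 3-Sph\"are}, Math. Z. \textbf{140} (1974), 203--230.

\bibitem{Hos} J. Hoste, \emph{A formula for Casson's invariant}, Trans. Amer. Math. Soc. \textbf{297} (1986), 547--562.

\bibitem{KM} A. Kricker and D. Moskovich, \emph{Surgery presentations of coloured knots and of their covering links}, Algebr. Geom. Topol. \textbf{9} (2009), 1341--1398.

\bibitem{Lei} F. T. Leighton, \emph{New lower bound techniques for VLSI}, Math. Systems Theory \textbf{17} (1984), 47--70.

\bibitem{LT} R. J. Lipton and R. E. Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. \textbf{9} (1980), 615--627.

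\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing families IV: Bipartite Ramanujan graphs of all sizes}, SIAM J. Comput. \textbf{47} (2018), 2488--2509.

\bibitem{Mon74} J. M. Montesinos, \emph{A representation of closed, orientable 3-manifolds as 3-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 845--846.

\bibitem{Mon75} J. M. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, Knots, groups, and 3-manifolds, Ann. of Math. Studies 84, Princeton Univ. Press, 1975, 227--259.

\bibitem{Mon78} J. M. Montesinos, \emph{4-manifolds, 3-fold covering spaces and ribbons}, Trans. Amer. Math. Soc. \textbf{245} (1978), 453--467.

\bibitem{Per} K. A. Perko, \emph{An invariant of certain knots}, Undergraduate thesis, Princeton University, 1964.

\bibitem{PY} J. H. Przytycki and A. Yasuhara, \emph{Linking numbers in rational homology 3-spheres, cyclic branched covers and infinite cyclic covers}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3669--3685.

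\bibitem{Rei} K. Reidemeister, \emph{Kn
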